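\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Cor}[Lem]{Corollary}
\newtheorem*{thm1}{Theorem 1}
\newtheorem*{thm2}{Theorem 2}
\theoremstyle{definition}
\newtheorem{Rem}[Lem]{Remark}

\newcommand{\co}{\mathbb{C}}
\newcommand{\Ps}{\mathbb{P}}
\renewcommand{\O}{\mathcal O}
\newcommand{\E}{\mathcal E}
\newcommand{\R}{\mathcal R}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ch}{char}

\begin{document}

\title[Recovering a general plane curve from its inflection lines]
{A short proof that a general plane curve is determined by its inflection lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pacini and Testa showed by degeneration that a general complex plane quartic is determined by its inflection lines together with one inflection point. We give a short proof which involves only first order deformations of smooth curves. It does not need the inflection point and it works in every degree $d\ge 4$. We also give a short proof of their theorem on plane cubics.
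\end{abstract}

\maketitle

\section{Introduction}

A curve can often be recovered from finitely many of its special tangent lines or hyperplanes. Caporaso and Sernesi proved this for the bitangents of a general plane quartic \cite{CS1} and for the theta hyperplanes of a general canonical curve \cite{CS2}, and Lehavi extended the first result to all smooth quartics \cite{L}.

The corresponding problem for inflection lines was posed by Pacini and Testa. The main theorem of \cite{PT1} recovers a general complex quartic from its inflection lines and one inflection point. Its proof computes the limits of the inflection lines on singular quartics, studies the GIT stability of these limits, and degenerates to the union of a nodal cubic and a line. The same authors treated quartics with at least eight hyperinflection points in \cite{PT2}. In \cite{PT3} they removed the inflection point from the data, by means of classical invariant theory, the Hilbert scheme of $24$ points and a specialization to a particular quartic. That paper also covers characteristic $p\ge5$ and comparison with singular quartics, which we do not consider. We prove the following statement.

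\begin{thm1}
Let $d\ge 4$. The space of smooth complex plane curves of degree $d$ has a non-empty $PGL(3)$-invariant Zariski open subset $U$ with the following property. If $C\in U$ and $D$ is any smooth plane curve of degree $d$ with the same set of inflection lines as $C$, then $D=C$.
\end{thm1}

The main theorem of \cite{PT1} follows at once from the case $d=4$ (Corollary~\ref{pointed}). We are not aware of an earlier result for $d\ge 5$.

The proof goes as follows. If the theorem failed, a general curve $C$ would have a partner $D\ne C$ which moves with it. This gives a linear map $\varphi$ from the first order deformations of $C$ to those of $D$, and a deformation fixing an inflection line is sent to a deformation fixing the same line. Two comparisons of degrees on $D$ then force $\varphi$ to be a non-zero multiple of the restriction of forms to $D$. As $\varphi$ kills the equation of $C$, the two curves coincide. No singular curve, special curve or invariant theory is needed.

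The idea of deducing generic injectivity from a first order statement comes from the generic Torelli theorems of Carlson--Griffiths \cite{CG} and Donagi \cite{D}. Lemma~\ref{move} is a standard computation, which for quartics is essentially \cite[Lemma 3.1(i)]{PT1}; we include its proof. The new steps are Lemmas~\ref{spread} and~\ref{rigid}. The argument uses the generality of $C$ in an essential way, so it does not decide whether \emph{every} smooth quartic is determined by its inflection lines, a question asked in \cite{PT1}.

For completeness, in Section~\ref{cubics}, which is independent of the rest, we reprove the other theorem of \cite{PT1}.

\begin{thm2}[Pacini--Testa]
Let $C$ be a smooth plane cubic over a field $k$ with $\ch k\ne 3$, and let $T_C\subset(\Ps^2)^\vee$ be its set of inflection lines. Among geometrically integral curves in $(\Ps^2)^\vee$, the dual curve $C^\vee$ is
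\begin{itemize}
\item the only sextic with a cusp at each point of $T_C$, if $\ch k\ne 2$;
\item the only cubic through $T_C$, if $\ch k=2$ and $j(C)\ne 0$;
\item the only cubic through $T_C$ with $j$-invariant zero, if $\ch k=2$ and $j(C)=0$.
\end{itemize}
The cubics through $T_C$ form a pencil in the last case and in no other.
\end{thm2}

\subsection{Notation}

In Sections~\ref{deform} and~\ref{recover} the ground field is $\co$, we fix $d\ge4$, and we put $n:=3d(d-2)$. We write $S_e$ for the space of forms of degree $e$ in $x_0,x_1,x_2$, and $Z(F)$ for the curve defined by a form $F$. If $s$ is a section of a line bundle on a smooth curve, $\ord_p s$ is its order of vanishing at $p$, with $\ord_p0=\infty$.

Let $C$ be a smooth plane curve of degree $d$, and let $m_p$ be the intersection multiplicity at $p\in C$ of $C$ and its tangent line. If $m_p\ge3$, then $p$ is an \emph{inflection point} and the tangent is an \emph{inflection line}. The Hessian cuts on $C$ the divisor $\sum(m_p-2)p$, of degree $n$, so there are at most $n$ inflection lines. We call $C$, and any equation of $C$, \emph{ordinary} if there are exactly $n$. This means that $m_p\le 3$ for all $p$ and that distinct inflection points have distinct tangents.

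A general form of degree $d$ is ordinary. Indeed, contact of order at least $4$ with a given line at a given point imposes $4$ linear conditions, while the line and the point depend on $3$ parameters. Contact of order at least $3$ at two given points of a given line is possible for a smooth curve only if $d\ge6$, and it then imposes $6$ conditions against $4$ parameters.

\section{Deformations of inflection lines}\label{deform}

We first determine which deformations of a curve fix an inflection line to first order.

\begin{Lem}\label{move}
Let $C=Z(F)$ be ordinary and let $L$ be the tangent at an inflection point $p$. There is a holomorphic map $\Lambda_{F,L}$ from a neighborhood of $F$ in $S_d$ to $(\Ps^2)^\vee$ which sends $F$ to $L$ and each form $F'$ to an inflection line of $Z(F')$. Its differential at $F$ vanishes on $H\in S_d$ if and only if $\ord_p(H|_C)\ge2$.
\end{Lem}

\begin{proof}
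Take affine coordinates with $p=(0,0)$ and $L=\{y=0\}$. For $F'$ close to $F$, the curve $Z(F')$ is near $p$ the graph of a function $y=u(x)$ depending holomorphically on $F'$. For $F'=F$ we have $u=cx^3+\cdots$ with $c\ne0$, so $u''$ has a simple zero at $0$. By the implicit function theorem it extends to a zero $s$ of $u''$ depending holomorphically on $F'$. Let $\Lambda_{F,L}(F')$ be the tangent at $(s,u(s))$, that is, the line
\[
y=a+bx,\qquad a=u(s)-su'(s),\quad b=u'(s).
\]
Now let $F'=F+tH$, and denote by a dot the derivative in $t$ at $t=0$. For $t=0$ we have $s=0$ and $u'(0)=u''(0)=0$, whence $\dot a=\dot u(0)$ and $\dot b=\dot u'(0)$. Differentiating $(F+tH)(x,u(x))=0$ gives $\dot u=-H/F_y$ along $C$. Since $F_y(p)\ne0$, we see that $\dot a=\dot b=0$ if and only if $\ord_p(H|_C)\ge 2$.
\end{proof}

Let $\R\subset S_d\times S_d$ be the set of pairs $(F,G)$ of ordinary forms such that $Z(F)$ and $Z(G)$ are distinct and have the same inflection lines. Let $\pi\colon\R\to S_d$ be the first projection. Our goal is to show that $\pi(\R)$ is not Zariski dense.

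\begin{Prop}\label{transfer}
Suppose that $\pi(\R)$ is Zariski dense in $S_d$. Then there are a pair $(F,G)\in\R$, with curves $C=Z(F)$ and $D=Z(G)$, and a linear map $\varphi\colon S_d\to H^0(D,\O_D(d))$ such that
\begin{equation}\label{iff}
\ord_p(H|_C)\ge2\iff\ord_q\varphi(H)\ge2\qquad\text{for all }H\in S_d,
\end{equation}
whenever $p\in C$ and $q\in D$ are inflection points with the same tangent line.
\end{Prop}

\begin{proof}
By Chevalley's theorem $\R$ is constructible, so it is a finite union of smooth irreducible locally closed subvarieties. One of them dominates $S_d$, and by generic smoothness the restriction of $\pi$ to it is a submersion at some point $(F,G)$. Hence there is a holomorphic map $\Gamma$ from a neighborhood of $F$ in $S_d$ to $S_d$ such that $\Gamma(F)=G$ and $(F',\Gamma(F'))\in\R$ for all $F'$.

Let $L$ run through the $n$ common inflection lines of $C$ and $D$. For $G'$ close to $G$ the lines $\Lambda_{G,L}(G')$ are distinct, so they are all the inflection lines of $Z(G')$. For $F'$ close to $F$, the line $\Lambda_{F,L}(F')$ is an inflection line of $Z(\Gamma(F'))$ and is close to $L$. Therefore
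\[
\Lambda_{F,L}=\Lambda_{G,L}\circ\Gamma
\]
near $F$. Put $\varphi(H):=d\Gamma_F(H)|_D$. Then \eqref{iff} follows from the chain rule and Lemma~\ref{move}.
\end{proof}

\section{Recovering a general curve from its inflection lines}\label{recover}

The next two lemmas concern a single ordinary curve $D=Z(G)$ and an arbitrary linear map $\varphi\colon S_d\to H^0(D,\O_D(d))$. We write $G_i:=\partial G/\partial x_i$. For $q\in D$ we let $L_q$ be the tangent line at $q$ and $\ell_q:=\sum_i G_i(q)x_i$ its equation.

\begin{Lem}\label{spread}
Let $M\in S_{d-1}$. If $\ord_q\varphi(\ell_qM)\ge2$ for every inflection point $q$ of $D$, then $\varphi(\ell_qM)$ vanishes at $q$ for every point $q$ of $D$.
\end{Lem}

\begin{proof}
Consider the section
\[
\sigma:=\sum_{i=0}^2G_i\,\varphi(x_iM)\in H^0(D,\O_D(2d-1)),
\]
which does not depend on the choice of linear coordinates. By linearity of $\varphi$ we have $\sigma(q)=\varphi(\ell_qM)(q)$ for all $q\in D$, so we must show that $\sigma=0$.

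Let $q$ be an inflection point, and choose coordinates with $L_q=Z(x_0)$. The binary form $G(0,x_1,x_2)$ has a triple root at $q$. Hence $G_1$ and $G_2$ vanish at $q$ to order at least $2$ along $L_q$, and so also along $D$, which is tangent to $L_q$. By hypothesis $\ord_q\varphi(x_0M)\ge2$. Thus each of the three terms of $\sigma$ vanishes at $q$ to order at least $2$. There are $n$ inflection points and
\[
2n=d(6d-12)>d(2d-1)=\deg\O_D(2d-1),
\]
so $\sigma=0$.
\end{proof}

\begin{Lem}\label{rigid}
If $\varphi(\ell_qM)$ vanishes at $q$ for all $q\in D$ and all $M\in S_{d-1}$, then there is $c\in\co$ such that $\varphi(H)=c\,H|_D$ for all $H\in S_d$.
\end{Lem}

\begin{proof}
Filter the trivial vector bundle $S_d\otimes\O_D$ by the subbundles
\[
S_d\otimes\O_D=\E_0\supset\E_1\supset\dots\supset\E_{d+1},
\]
where the fiber of $\E_k$ at $q$ is the subspace $\{H\in S_d:\ord_q(H|_{L_q})\ge k\}$, of codimension $k$. The fiber of $\E_{d+1}$ is $\ell_qS_{d-1}$. For $H$ in the fiber of $\E_k$, the term of order $k$ of $H|_{L_q}$ at $q$ is an element of $(T_q^*L_q)^{\otimes k}\otimes\O(d)|_q$. Since $T_q^*L_q=T_q^*D$, taking this term gives isomorphisms
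\[
\E_k/\E_{k+1}\simeq\omega_D^{\otimes k}\otimes\O_D(d)\qquad(0\le k\le d).
\]
For $k=0$ this is the evaluation $H\mapsto H(q)$.

Let $\Phi\colon\E_0\to\O_D(d)$ be the bundle map given on the fiber at $q$ by $H\mapsto\varphi(H)(q)$. By hypothesis $\Phi$ vanishes on $\E_{d+1}$. Suppose that it vanishes on $\E_{k+1}$, where $1\le k\le d$. Then $\Phi|_{\E_k}$ factors through a map
\[
\omega_D^{\otimes k}\otimes\O_D(d)\longrightarrow\O_D(d),
\]
which is zero because $\deg\omega_D=d(d-3)>0$. By descending induction, $\Phi$ vanishes on $\E_1$. So $\Phi$ is the evaluation followed by an endomorphism of $\O_D(d)$, and such an endomorphism is a constant.
\end{proof}

\begin{proof}[Proof of Theorem 1]
Suppose that $\pi(\R)$ is Zariski dense, and take $C=Z(F)$, $D=Z(G)$ and $\varphi$ as in Proposition~\ref{transfer}. Let $q$ be an inflection point of $D$. Then $L_q$ is tangent to $C$ at an inflection point $p$, so $\ord_p(\ell_qM|_C)\ge2$ for all $M\in S_{d-1}$, and \eqref{iff} gives $\ord_q\varphi(\ell_qM)\ge2$. By Lemmas~\ref{spread} and~\ref{rigid}, there is a constant $c$ such that $\varphi(H)=c\,H|_D$ for all $H$.

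Applying \eqref{iff} to a form $H$ with $H(p)\ne0$, we see that $c\ne0$. Applying it to $H=F$, we see that $F|_D$ vanishes to order at least $2$ at all $n$ inflection points of $D$. As $2n>d^2$, this gives $F|_D=0$. Hence $C=D$, contrary to the definition of $\R$.

Therefore the union of $\pi(\R)$ and the set of non-ordinary forms is not Zariski dense in $S_d$. This union is $GL(3)$-invariant, so the complement of its closure defines a non-empty $PGL(3)$-invariant open set $U$ of curves. Let $C\in U$, and let $D$ be a smooth curve of degree $d$ with the same inflection lines. Then $D$ has $n$ inflection lines, so it is ordinary. Since the equations of $C$ are not in $\pi(\R)$, we have $D=C$.
\end{proof}

The case $d=4$ of the following corollary contains \cite[Theorems 1 and 3.3]{PT1}.

\begin{Cor}\label{pointed}
Fix a line $L\subset\Ps^2$ and a point $p\in L$. Let $C$ be general among the curves of degree $d\ge4$ having an inflection point at $p$ with tangent $L$. Then no other smooth curve of degree $d$ has the same inflection lines as $C$.
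\end{Cor}

\begin{proof}
The curves in question form an open subset of a linear system, which is irreducible. So it suffices to show that one of them lies in $U$. Take any curve of $U$, and move one of its inflection points to $p$ and the corresponding tangent to $L$ by an element of $PGL(3)$.
\end{proof}

\section{The case of plane cubics}\label{cubics}

In this section we prove Theorem 2. The formation of $C^\vee$ commutes with field extensions, so we may assume that $k$ is algebraically closed. Since $\ch k\ne3$, there are coordinates in which $C$ has the Hesse form
\[
C_\lambda\colon\ x^3+y^3+z^3-3\lambda xyz=0,\qquad\lambda^3\ne1,
\]
and its nine inflection points are then the orbits of $[0,1,-1]$, $[-1,0,1]$, $[1,-1,0]$ under $g:=\operatorname{diag}(1,\varepsilon,\varepsilon^2)$, where $\varepsilon$ is a primitive cube root of unity \cite[Section 2]{AD}. In dual coordinates $u,v,w$, the Gauss map $\gamma\colon C\to C^\vee$ is
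\begin{equation}\label{gauss}
(u,v,w)=(x^2-\lambda yz,\ y^2-\lambda xz,\ z^2-\lambda xy).
\end{equation}
Thus $T_C$ is the union of the $g$-orbits of $[\lambda,1,1]$, $[1,\lambda,1]$, $[1,1,\lambda]$.

If $\ch k=2$, then $j(C_\lambda)=0$ if and only if $\lambda=0$. Indeed, in this characteristic $j=0$ exactly when there is no point of order two \cite[V.3--V.4]{S}. With origin $[0,1,1]$, inversion exchanges $y$ and $z$. Its fixed points are given by $y=z$ and $x(x^2+\lambda y^2)=0$, so the origin is the only one exactly when $\lambda=0$.

\begin{Lem}\label{through}
There is exactly one cubic through $T_C$, unless $\ch k=2$ and $\lambda=0$. In that case the cubics through $T_C$ form the pencil spanned by $u^3+v^3+w^3$ and $uvw$.
\end{Lem}

\begin{proof}
The space of cubic forms vanishing on $T_C$ is $g$-invariant, so it is the sum of its intersections with the eigenspaces
\[
\langle u^2v,v^2w,w^2u\rangle,\qquad\langle uv^2,vw^2,wu^2\rangle,\qquad\langle u^3,v^3,w^3,uvw\rangle.
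\]
An eigenvector vanishes on $T_C$ if and only if it vanishes at $[\lambda,1,1]$, $[1,\lambda,1]$ and $[1,1,\lambda]$. On each of the first two eigenspaces these conditions form a circulant system with determinant $(\lambda^3-1)^2\ne0$. On the third, since $\lambda^3\neq 1$, the solutions are the forms $a(u^3+v^3+w^3)+b\,uvw$ with $(\lambda^3+2)a+\lambda b=0$. The last equation is trivial only if $\lambda=0$ and $\ch k=2$.
\end{proof}

For $\ch k\ne2$ we use, as in \cite{PT1}, the pencil of sextics singular along $T_C$. We obtain it by pulling back to $C$, which avoids the study of the associated elliptic surface.

\begin{proof}[Proof of Theorem 2]
The last assertion follows from Lemma~\ref{through}.

Let $\ch k=2$. Substituting \eqref{gauss} and expanding, we find
\[
u^3+v^3+w^3+\lambda^2uvw=(x^3+y^3+z^3+\lambda xyz)(x^3+y^3+z^3+\lambda^4xyz).
\]
So $C^\vee$ is the smooth cubic $C_{\lambda^2}$ of the dual plane. If $\lambda\ne0$, it is the only cubic through $T_C$, by Lemma~\ref{through}. If $\lambda=0$, the smooth cubics through $T_C$ are the curves $C_\mu$, and only $C_0=C^\vee$ has $j$-invariant zero.

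Let $\ch k\ne2$. The map $\gamma$ is injective, because no line is tangent to a smooth cubic at two points. Near an inflection point $C$ has a formal expansion $y=x^3+\cdots$ in suitable affine coordinates, and $\gamma$ takes the form
\begin{equation}\label{cusp}
x\longmapsto(3x^2+\cdots,\,-2x^3+\cdots).
\end{equation}
Hence $\gamma$ is separable, so birational, and $C^\vee$ has a cusp at each point of $T_C$. It is a sextic because $\gamma^*\O(1)=\O_C(2)$.

Let $P$ be an equation of $C^\vee$, let $B$ be an equation of the cubic through $T_C$, and let $W$ be the sum of the nine inflection points of $C$. The section $\gamma^*B$ is not zero, and its divisor has degree $18$ and contains $2W$ by \eqref{cusp}. So this divisor equals $2W$. Fix a point of $T_C$, and let $\beta$ be the linear part of $B$ and $\tau^2$ the quadratic part of $P$ at that point. Since $\gamma^*B$ vanishes there to order exactly $2$, it follows from \eqref{cusp} that $\beta$ and $\tau$ are linearly independent.

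Now let $Q$ define an integral sextic with cusps along $T_C$. Then $\gamma^*Q$ vanishes on $4W$, so it is a constant multiple of $\gamma^*B^2$. Thus $Q=aB^2+bP$ for some $a,b\in k$, and $b\ne0$ because $Q$ is not a square. The quadratic part $a\beta^2+b\tau^2$ of $Q$ at the chosen cusp has rank one. Hence $a=0$, and $Q$ defines $C^\vee$.
\end{proof}

\begin{Rem}
The curve $C^\vee$ determines $C$. If $\ch k\ne2$, this is biduality, which holds because $\gamma$ is birational. For $\ch k=2$, recall that the cubics through the inflection points of a smooth cubic form a pencil with four singular members, all triangles. The equations of $C=C_\lambda$ and $C^\vee=C_{\lambda^2}$ show that the four triangles of $C$ are dual to those of $C^\vee$. So $C^\vee$ determines the pencil of $C$, and on this pencil the map $\lambda\mapsto\lambda^2$ is injective.
\end{Rem}

\end{document}
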